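\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cover}[1]{\textsc{$#1$-Cover}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\eps}{\varepsilon}

\title{Computational Complexity of Covering Two-Dimensional Complexes:\\
No Dichotomy and No Effective Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

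\begin{abstract}
Covering projections are defined for simplicial complexes of any dimension, and graph covers are the one-dimensional case. For a fixed complex $K$, the \Cover{K} problem asks whether an input complex covers $K$. For graphs, the search for a P/NP-complete dichotomy began in 1991 and was recently completed by Klavík, Klavíková and Kratochvíl.

We show that the dichotomy fails in dimension two, unless NP has subexponential algorithms. For every $r\ge 2$ we construct a two-dimensional complex $K_r$ such that \Cover{K_r} is solvable in time $2^{O(\log^r n)}$ and, under the Exponential Time Hypothesis, not in time $2^{o(\log^r n)}$. This gives an infinite hierarchy of NP-intermediate covering problems. We also show that, unless $\mathrm{P}=\mathrm{NP}$, no algorithm recognizes the complexes whose covering problem is polynomial. Both results hold for the ordinary graph covering problem on simple graphs with a prescribed number of triangles per vertex.
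\end{abstract}

\section{Introduction}\label{sec:intro}

A covering projection is a map which looks like an isomorphism near every point. Its combinatorial form is a basic tool of topological graph theory, and it describes what an anonymous network can learn about itself by local computation~\cite{Angluin,LMZ}. Bodlaender~\cite{Bodlaender} studied the complexity of finding such a map. Abello, Fellows and Stillwell~\cite{AFS}, in a paper on covers of finite complexes, fixed the target and arrived at the following problem.

\begin{center}
\begin{tabular}{rl}
\textsc{Problem:} & \Cover{K}\\
\textsc{Input:} & A finite simplicial complex $X$.\\
\textsc{Question:} & Is there a covering projection from $X$ to $K$?
\end{tabular}
\end{center}

They found NP-complete cases already among graphs, and asked which targets are tractable. The subsequent work concentrated on dimension one. Its general results include the following.

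\begin{enumerate}
\item \Cover{H} is NP-complete for every connected simple regular graph $H$ of degree at least three~\cite{KPT97,FK08}.
\item Bok, Fiala, Jedličková, Kratochvíl and Seifrtová~\cite{BFJKS} classified the coloured mixed multigraphs, possibly with semi-edges, whose degree partition has classes of size at most two. Each of them gives a polynomial or an NP-complete problem. They name a dichotomy for all targets, with a catalogue of the polynomial cases, as the goal of the area.
\item Klavík, Klavíková and Kratochvíl~\cite{KKK} proved the dichotomy for all connected coloured multigraphs without semi-edges, by a reduction to the dichotomy for constraint satisfaction~\cite{Bulatov,Zhuk}. They also announce a polynomial-time test which determines the side on which a given target lies.
\end{enumerate}

It is natural to ask whether these are theorems about covering in general or only about graphs. Passing to dimension two adds just one requirement, namely that certain cycles of the target lift to cycles of the same length. We prove that this requirement destroys both the dichotomy and the possibility of a catalogue. We write $\mathrm{SUBEXP}=\bigcap_{\eps>0}\mathrm{DTIME}(2^{n^\eps})$, and ETH stands for the Exponential Time Hypothesis.

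\begin{theorem}\label{thm:nodich}
Unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, there is a connected two-dimensional complex $K$ for which \Cover{K} is neither polynomial-time solvable nor NP-complete. Under ETH there are infinitely many such complexes, and no two of their covering problems are polynomially equivalent.
\end{theorem}

\begin{theorem}\label{thm:undec}
Unless $\mathrm{P}=\mathrm{NP}$, no algorithm decides, given a connected two-dimensional complex $K$, whether \Cover{K} is polynomial-time solvable. This holds even within a family of complexes each of which gives a polynomial or an NP-complete problem.
\end{theorem}

The theorems can be stated without mentioning complexes. Let $\tau(G)$ be the number of triangles of a simple graph $G$ divided by the number of its vertices.

\begin{corollary}\label{cor:graphs}
Theorems~\ref{thm:nodich} and~\ref{thm:undec} remain true if $K$ is replaced by a connected simple graph $H$, and \Cover{K} by the problem \Cover{H} restricted to simple graphs $G$ with $\tau(G)=\tau(H)$.
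\end{corollary}

Theorem~\ref{thm:nodich} follows from the sharper Theorem~\ref{thm:main} in Section~\ref{sec:prelim}. Its proof has three main features.

\begin{itemize}
\item An intermediate problem can be obtained by padding satisfiability. A covering problem cannot check any format of its input, and so the padding has to be forced by the fundamental group of the target. We build a finitely presented group in which a subgroup of index $N$ offers only $O(\log^r N)$ relevant binary choices.
\item These choices are the values of a homomorphism to $\F$, and one would expect only linear conditions on them. We impose arbitrary Boolean conditions through the isomorphism type of a small permutation action.
\item The targets are explicit, no diagonalization as in Ladner's theorem~\cite{Ladner} is involved, and the upper and lower bounds match.
\end{itemize}

Several ingredients are borrowed. Encoding colours by pendant vertices goes back to~\cite{KPT97a}. The proof of Lemma~\ref{lem:fp} adapts the spare-coordinate argument familiar from Steinberg groups, see~\cite{KM}. Our choice of group is motivated by the slow subgroup growth of arithmetic groups over function fields, see~\cite{LS}. The undecidability in Theorem~\ref{thm:undec} comes from a theorem of Bridson and Wilton~\cite{BW}.

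\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

A \emph{complex} is a finite simplicial complex of dimension at most two. It is \emph{flag} if every clique of its graph is a simplex. The \emph{star} of a vertex consists of the simplices containing it and of their faces.

\begin{definition}
A \emph{covering projection} from a complex $X$ to a connected complex $K$ is a simplicial map which sends the star of each vertex isomorphically onto the star of its image.
\end{definition}

These are the topological coverings of $K$, with the triangulation lifted from $K$. The problem \Cover{K} is in NP and can be solved for each component of $X$ separately. Inputs with a vertex of degree larger than the maximum degree of $K$ can be rejected, so we measure $X$ by its number $n$ of vertices.

It is convenient to construct our targets with labels, and to remove the labels afterwards.

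\begin{definition}
A \emph{labelled complex} $Y$ consists of a directed multigraph without isolated vertices, whose arcs have labels from a fixed finite list, and of a set of closed walks. The walks have a specified starting point and may use arcs in either direction. A disc is attached along each of them.

The \emph{simplicial form} $Y^\triangle$ is obtained as follows. Subdivide $Y$ barycentrically twice, so that each arc becomes a path with three inner vertices. Attach one leaf to each original vertex. If an arc has the $i$-th label, attach $3i-1$, $3i$ and $3i+1$ leaves to its inner vertices, in this order.
\end{definition}

\begin{observation}\label{obs:form}
\begin{enumerate}
\item If $Y$ is finite, then $Y^\triangle$ is a flag complex computable in polynomial time.
\item The labelled digraph of $Y$ can be computed from $Y^\triangle$ in polynomial time. An isomorphism of simplicial forms induces an isomorphism of labelled digraphs.
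\item Let a group $\Lambda$ act on a simply connected labelled complex $\tY$, freely on vertices and with a finite quotient. A connected complex $X$ covers $(\tY/\Lambda)^\triangle$ if and only if $X\cong(\tY/\Delta)^\triangle$ for a subgroup $\Delta\le\Lambda$ of finite index.
\end{enumerate}
\end{observation}

\begin{proof}
The first subdivision is a regular cell complex. The second is the order complex of its face poset, and hence flag. The added leaves are the only vertices of degree one. Their neighbours induce the subdivided digraph, and the numbers of leaves record the labels and directions. The last part is the correspondence between connected covers and subgroups of the fundamental group.
\end{proof}

We use the following known results.

\begin{itemize}
\item Isomorphism of graphs of bounded degree can be tested in polynomial time (Luks~\cite{Luks}). Through incidence graphs, this applies to complexes of bounded degree.
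\item The group $\SL_d(\F[t])$ is finitely presented for $d\ge4$ (Rehmann and Soulé~\cite{RS}).
\item Two finite sets acted on by a finite group are isomorphic if and only if every subgroup has the same number of fixed points in both (Burnside~\cite{Burnside}).
\item No algorithm decides whether a finitely presented group has a proper subgroup of finite index (Bridson and Wilton~\cite{BW}).
\item Let \textsc{1-in-3-Sat} be the problem of making exactly one variable true in each of the given triples of variables. The size $m$ of an instance is the number of its variables and triples. The problem is NP-complete, by a reduction from \textsc{3-Sat} of linear size~\cite{Schaefer}. Hence under ETH it has no algorithm running in time $2^{o(m)}$~\cite{IPZ}.
\end{itemize}

\subsection{Our results}

\begin{theorem}\label{thm:main}
For every integer $r\ge2$ there is a connected two-dimensional flag complex $K_r$ with the following properties.
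\begin{enumerate}
\item \Cover{K_r} is solvable in time $2^{O(\log^r n)}$.
\item An instance of \textsc{1-in-3-Sat} of size $m$ can be transformed to an equivalent instance of \Cover{K_r} in deterministic time $2^{O(m^{1/r})}$.
\end{enumerate}
\end{theorem}

Both parts are unconditional. We fix $r$ from now on, and the constants in the $O$-notation may depend on it.

The fundamental group of $K_r$ will be $\Gamma\times\mathbb{Z}_2$ for a suitable group $\Gamma$. An input which covers $K_r$ reveals a subgroup $\Theta\le\Gamma$. What remains to be found is a homomorphism $\varphi\colon\Theta\to\F$, and the input reveals only partial information about the values of $\varphi$ on the conjugates of a finite subgroup $C\le\Gamma$. Section~\ref{sec:target} sets this up. Section~\ref{sec:alg} shows that there are few possibilities for these values, and Section~\ref{sec:hard} shows that they can encode satisfiability.

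\section{The target complex}\label{sec:target}

\subsection{The group}

For $i=1,\ldots,r$, let $A_i=\F[t_i]$ and let $V_i=A_i^5$ be the free module with basis $\eps_0,\ldots,\eps_4$. Put
\[
\GG=\prod_{i=1}^r\SL_5(A_i),\qquad
P=V_1\otimes\cdots\otimes V_r,\qquad
Q=V_1^4\otimes\cdots\otimes V_r^4,
\]
where all tensor products are over $\F$. The group $\SL_5(A_i)$ acts on the $i$-th tensor factor, and it acts on a quadruple in $V_i^4$ entry by entry. We define
\[
M=P\oplus Q,\qquad \Gamma=M\rtimes\GG .
\]
As a $\GG$-module, $M$ is the direct sum of $q=1+4^r$ copies of $P$. Let $C\cong\mathbb{Z}_2^4$ be the subgroup of $M$ generated by
\[
c_j=\eps_j\otimes\cdots\otimes\eps_j\in P\quad(j=1,2,3)
\qquad\text{and}\qquad
d=E\otimes\cdots\otimes E\in Q,
\]
where $E=(\eps_0,\eps_1,\eps_2,\eps_3)$.

Before showing that $\Gamma$ is finitely presented, we collect some facts about $V=A^5$, where $A=\F[t]$. A vector or a pair of vectors is \emph{primitive} if it extends to a basis of $V$. The only unit of $A$ is $1$, so $\SL_5(A)$ is transitive on primitive vectors and on primitive pairs.

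A vector $w$ is \emph{transverse} to a set $R\subseteq V$ if $V=V'\oplus V''$, where $R\subseteq V'$ and $w$ belongs to a basis of $V''$. Since $A$ is a principal ideal domain, every set of at most four vectors has a transverse vector. Moreover:
\begin{itemize}
\item[$(*)$] If $w$ is transverse to $R$, then so is $x+w$ for each $x$ in the span of $R$, and $(u,w)$ is a primitive pair for each primitive $u$ in this span.
\end{itemize}
In particular, every vector is a sum of two primitive vectors.

\begin{lemma}\label{lem:extend}
Let $h$ map the primitive vectors of $V$ to a vector space over $\F$, and let $h(u+u')=h(u)+h(u')$ for all primitive pairs $(u,u')$. Then $h$ extends to an additive map on $V$.
\end{lemma}

\begin{proof}
Put $\hat h(x)=h(x+w)+h(w)$, where $w$ is transverse to $\{x\}$. Let $w'$ be another choice, and let $w''$ be transverse to $\{x,w,w'\}$. By $(*)$, the pairs $(x+w,w'')$ and $(w,x+w'')$ are primitive. Therefore
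\[
h(x+w)+h(w'')=h(x+w+w'')=h(w)+h(x+w'').
\]
So $w$ gives the same value as $w''$, and so does $w'$. Thus $\hat h$ is well defined, and it agrees with $h$ on primitive vectors.

Given $x$ and $y$, take $w$ transverse to $\{x,y\}$ and $w'$ transverse to $\{x,y,w\}$. Then $w+w'$ is transverse to $\{x+y\}$, and the pairs $(x+w,y+w')$ and $(w,w')$ are primitive. Hence $\hat h(x+y)=h(x+w)+h(y+w')+h(w)+h(w')=\hat h(x)+\hat h(y)$.
\end{proof}

\begin{lemma}\label{lem:fp}
The group $\Gamma$ is finitely presented.
\end{lemma}

\begin{proof}
The group $\GG$ is finitely presented by~\cite{RS}. The stabilizer of $\eps_0$ in $\SL_5(A)$ is $A^4\rtimes\SL_4(A)$. It is finitely generated, because the orbit of a basis vector generates $A^4$ as a group.

Add to a presentation of $\GG$ generators $e_1,\ldots,e_q$, and finitely many relations saying that $e_\alpha^2=1$ and that $e_\alpha$ commutes with the stabilizer of $(\eps_0,\ldots,\eps_0)$ in $\GG$. For primitive vectors $u_i\in V_i$ we can then define
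\[
[u_1,\ldots,u_r]_\alpha=ge_\alpha g^{-1},
\]
where $g$ is any element of $\GG$ sending $(\eps_0,\ldots,\eps_0)$ to $(u_1,\ldots,u_r)$. Now add the relations
\[
[\eps_0+\eps_1,\eps_0,\ldots,\eps_0]_\alpha
=[\eps_0,\eps_0,\ldots,\eps_0]_\alpha\,[\eps_1,\eps_0,\ldots,\eps_0]_\alpha ,
\]
their analogues in the other $r-1$ positions, and the relations saying that $[\eps_0,\ldots,\eps_0]_\alpha$ commutes with $[\eps_1,\ldots,\eps_1]_\beta$ for all $\alpha,\beta$. Call the resulting finitely presented group $\hat\Gamma$, and let $\hat M$ be the normal subgroup generated by the symbols. Conjugating the relations by $\GG$, we obtain the following.
\begin{itemize}
\item[(a)] In each position, the symbols are additive on primitive pairs.
\item[(b)] The symbols $[u_1,\ldots,u_r]_\alpha$ and $[u'_1,\ldots,u'_r]_\beta$ commute whenever all the pairs $(u_i,u'_i)$ are primitive.
\end{itemize}

Consider two arbitrary symbols, with entries $u_i$ and $u_i'$. Choose $w_i$ transverse to $\{u_i,u_i'\}$. The pairs $(u_i'+w_i,w_i)$, $(u_i,w_i)$ and $(u_i,u_i'+w_i)$ are primitive. Write $u_i'=(u_i'+w_i)+w_i$ and expand the second symbol by (a). It becomes a product of $2^r$ symbols, each of which commutes with the first symbol by (b). Hence $\hat M$ is a vector space over $\F$.

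There is a surjection $\hat\Gamma\to\Gamma$ which is the identity on $\GG$ and sends $[u_1,\ldots,u_r]_\alpha$ to $u_1\otimes\cdots\otimes u_r$ in the $\alpha$-th copy of $P$. Its kernel lies in $\hat M$. Apply Lemma~\ref{lem:extend} to one position after another. Each extension preserves (a) in the remaining positions, because primitive vectors generate $V_i$ additively. We get $q$ multi-additive maps, which define a surjective linear map $M\to\hat M$. Its composition with $\hat M\to M$ is the identity. So the kernel is trivial and $\hat\Gamma\cong\Gamma$.
\end{proof}

\subsection{The fibre}

Let $Z=\{1,z\}$ be the group of order two. For a $(C\times Z)$-set $T$, a subgroup $B\le C$ and $\psi\in\Hom(B,\F)$, let $T^\psi$ be the set $T$ on which $b\in B$ acts as $bz^{\psi(b)}$. For $\psi\in\Hom(C,\F)$ put
\[
\mu(\psi)=\begin{cases}
1&\text{if exactly one of $\psi(c_1),\psi(c_2),\psi(c_3)$ equals $1$,}\\
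2&\text{if $\psi(c_1)=\psi(c_2)=\psi(c_3)$,}\\
0&\text{otherwise.}
\end{cases}
\]
The next lemma provides an action which reveals exactly $\mu(\psi)$ to the whole group $C$, and nothing to its proper subgroups.

\begin{lemma}\label{lem:fibre}
There is a nonempty finite $(C\times Z)$-set $T$, on which $z$ has no fixed point, with the following property. For $B\le C$ and $\psi,\psi'\in\Hom(B,\F)$, the $B$-sets $T^\psi$ and $T^{\psi'}$ are isomorphic if and only if $B\ne C$ or $\mu(\psi)=\mu(\psi')$.
\end{lemma}

\begin{proof}
Let $D(B,\psi)=\{bz^{\psi(b)}:b\in B\}$ and let $O(B,\psi)=(C\times Z)/D(B,\psi)$. The element $z$ has no fixed point on this coset space. Since $C\times Z$ is abelian, $D(B,\psi)$ fixes all points of $O(B',\psi')$ if $B\le B'$ and $\psi'|_B=\psi$, and no point otherwise. If $T$ consists of $\nu(B,\psi)$ copies of each $O(B,\psi)$, then $D(B,\psi)$ has
\[
F(B,\psi)=\sum_{B'\ge B,\ \psi'|_B=\psi}\nu(B',\psi')\,|O(B',\psi')|
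\]
fixed points in $T$.

Set $\nu(C,\psi)=\mu(\psi)$. Go through the proper subgroups $B$ in order of decreasing size, and choose nonnegative rationals $\nu(B,\psi)$ so that $F(B,\psi)$ does not depend on $\psi$. This is possible because the term with $B'=B$ is still free, and it does not affect the subgroups treated earlier. Finally, multiply all the numbers $\nu$ by a common denominator.

A subgroup $B_0\le B$ has $F(B_0,\psi|_{B_0})$ fixed points in $T^\psi$. This is independent of $\psi$ if $B_0\ne C$, and it is a fixed positive multiple of $\mu(\psi)$ if $B_0=C$. The claim follows from Burnside's theorem.
\end{proof}

\subsection{The complex and its covers}

Fix $T$ as in Lemma~\ref{lem:fibre} and a finite generating set $S\supseteq C$ of $\Gamma$. In particular, $1\in S$. By Lemma~\ref{lem:fp}, we can fix $\ell\ge4$ such that $\Gamma$ is presented on $S$ by relators of length at most $\ell$.

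We use a label $s$ for each $s\in S$ and an additional label $\hat c$ for each $c\in C$. Their \emph{values} are $s$ and $c$, respectively. The value of a walk is the product of the values of its labels, inverted for the arcs traversed backwards.

\begin{definition}\label{def:Y}
Let $\Omega$ be a right $\Gamma$-set. A \emph{bundle} over $\Omega$ is a right $C$-set $W$ with a $C$-equivariant surjection $\pi\colon W\to\Omega$. The sets $\pi^{-1}(\omega)$ are its \emph{fibres}. The labelled complex $Y(\Omega,W)$ has the vertex set $W$ and
\begin{itemize}
\item an arc from $x$ to $y$ labelled $s$ whenever $\pi(y)=\pi(x)s$,
\item an arc from $x$ to $xc$ labelled $\hat c$ for all $x\in W$ and $c\in C$, and
\item a disc for each closed walk of value $1$ and of length between $1$ and $\ell$.
\end{itemize}
\end{definition}

Denote by $C_\omega$ the stabilizer of $\omega$ in $C$. It acts on the fibre over $\omega$.

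\begin{observation}\label{obs:bundle}
\begin{enumerate}
\item Choose a point $\omega$ in each $C$-orbit of $\Omega$. Up to isomorphism over $\Omega$, a bundle is determined by the $C_\omega$-sets $\pi^{-1}(\omega)$, and these may be arbitrary nonempty $C_\omega$-sets. Isomorphic bundles give isomorphic labelled complexes.
\item An isomorphism between the labelled digraphs of $Y(\Omega,W)$ and $Y(\Omega',W')$ is $C$-equivariant, maps fibres to fibres, and induces an isomorphism of $\Gamma$-sets $\Omega\to\Omega'$.
\end{enumerate}
\end{observation}

\begin{proof}
The part of $W$ over the orbit of $\omega$ is the $C$-set induced from $\pi^{-1}(\omega)$. The fibres are the components formed by the arcs labelled $1$, and the other arcs record the actions of $\Gamma$ on $\Omega$ and of $C$ on $W$.
\end{proof}

Let $\tY=Y(\Gamma,\Gamma\times T)$, where $(\gamma,x)c=(\gamma c,xc)$. The group $\Lambda=\Gamma\times Z$ acts on $\tY$ by
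\[
(\lambda,z^i)\cdot(\gamma,x)=(\lambda\gamma,xz^i).
\]
This action is free on vertices and has a finite quotient. Our target is
\[
K_r=(\tY/\Lambda)^\triangle .
\]

\begin{lemma}\label{lem:sc}
The labelled complex $\tY$ is simply connected.
\end{lemma}

\begin{proof}
It is clearly connected, and all its closed walks have value $1$. Fix $x_0\in T$, and call the arc labelled $1$ from $(\gamma,x)$ to $(\gamma,x_0)$ a connector. Consider an arc of value $s$ starting at $(\gamma,x)$. Together with the connectors at its ends and the arc labelled $s$ from $(\gamma,x_0)$ to $(\gamma s,x_0)$, it forms a closed walk of length four, which bounds a disc. Hence every closed walk is homotopic to one in the copy of the Cayley graph of $(\Gamma,S)$ on $\Gamma\times\{x_0\}$. In this copy all the defining relators bound discs.
\end{proof}

By Observation~\ref{obs:form}, the connected covers of $K_r$ are the complexes $(\tY/\Delta)^\triangle$. Let $\Theta$ be the projection of $\Delta$ to $\Gamma$. Then either $\Delta=\Theta\times Z$, or $\Delta$ equals
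\[
\Delta_\varphi=\{(\theta,z^{\varphi(\theta)}):\theta\in\Theta\}
\quad\text{for some }\varphi\in\Hom(\Theta,\F).
\]
In both cases, the components formed by the arcs labelled $1$ in $\tY/\Delta$ correspond to the cosets in $\Omega=\Theta\backslash\Gamma$, and the arcs labelled by $S$ record the action of $\Gamma$ on them. These components have $|T|/2$ vertices in the first case and $|T|$ vertices in the second.

For $\omega=\Theta\gamma$ we have $C_\omega=\{c\in C:\gamma c\gamma^{-1}\in\Theta\}$. Define $\varphi_\gamma\in\Hom(C_\omega,\F)$ by
\[
\varphi_\gamma(c)=\varphi(\gamma c\gamma^{-1}).
\]
This depends only on the coset $\omega$.

\begin{proposition}\label{prop:covers}
We have $\tY/\Delta_\varphi\cong Y(\Omega,W_\varphi)$ for a bundle $W_\varphi$ whose fibre over $\omega=\Theta\gamma$ is the $C_\omega$-set $T^{\varphi_\gamma}$.
\end{proposition}

\begin{proof}
Let $W_\varphi$ be the set of orbits $[\gamma,x]$ of $\Delta_\varphi$ on $\Gamma\times T$. The group $\Delta_\varphi$ acts freely on the first coordinate, so $x\mapsto[\gamma,x]$ is a bijection from $T$ to the fibre over $\Theta\gamma$. It follows that the arcs of the quotient are those of Definition~\ref{def:Y}. For the same reason, a closed walk of the quotient lifts to a closed walk exactly when its value is $1$, so the discs agree as well. Finally, for $c\in C_\omega$ and $\theta=\gamma c\gamma^{-1}$,
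\[
[\gamma,x]c=[\theta\gamma,xc]=[\gamma,xcz^{\varphi(\theta)}].\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} --- the algorithm}\label{sec:alg}

The running time is governed by the following bound.

\begin{proposition}\label{prop:rank}
Let $\Theta\le\Gamma$ have index $N$. The restrictions to $\Theta\cap M$ of the homomorphisms $\Theta\to\F$ form a vector space of dimension at most $q(20\log_2N)^r$.
\end{proposition}

\begin{proof}
Put $k=\log_2N$. The space $M'=\Theta\cap M$ has codimension at most $k$ in $M$, and the image $\GG'$ of $\Theta$ in $\GG$ has index at most $N$. A homomorphism $\Theta\to\F$ is invariant under conjugation, so it vanishes on
\[
U=\operatorname{span}\{(g-1)y:g\in\GG',\ y\in M'\}.
\]
It suffices to bound the codimension of $U$ in $M$. So let $\Psi$ be any finite-dimensional space of linear functionals on $M$ vanishing on $U$. We bound $\dim\Psi$.

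Fix a tensor factor $i$ and a coordinate $j\in\{0,\ldots,4\}$, and choose $j'\ne j$. Let $J$ be the matrix unit sending $\eps_{j'}$ to $\eps_j$. For $a\in A_i$, let $aJ$ act on the $i$-th factor in every copy of $P$. The polynomials $a$ with $1+aJ\in\GG'$ form a subspace $A'\subseteq A_i$ of codimension at most $k$. For $\psi\in\Psi$, the bilinear form
\[
(a,y)\mapsto\psi(aJy)\qquad(a\in A_i,\ y\in M)
\]
vanishes on $A'\times M'$. Hence its left kernel has codimension at most $2k$. The left kernel is an ideal of $A_i$, because multiplication by $A_i$ in the $i$-th factor maps $M$ to itself and commutes with $J$. It is therefore generated by a nonzero polynomial $f_\psi$ of degree at most $2k$.

Let $f_{ij}$ be the least common multiple of the polynomials $f_\psi$, $\psi\in\Psi$. Note that $f_{\psi+\psi'}$ divides the least common multiple of $f_\psi$ and $f_{\psi'}$. So if a power $p^e$ of an irreducible polynomial divides $f_{ij}$, then the functionals with $p^e\nmid f_\psi$ form a proper subspace of $\Psi$. A uniformly random $\psi\in\Psi$ thus has $p^e\mid f_\psi$ with probability at least $1/2$. Summing $\deg p$ over all these powers gives
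\[
\deg f_{ij}\le2\,\mathbb{E}[\deg f_\psi]\le4k .
\]

Every $\psi\in\Psi$ vanishes on the tensors whose $i$-th factor lies in $f_{ij}A_i\eps_j$, and this holds for all $i$ and $j$. So $\Psi$ is a space of functionals on the sum of $q$ copies of
\[
\bigotimes_{i=1}^r\ \bigoplus_{j=0}^4A_i/(f_{ij}),
\]
which has dimension at most $q(20k)^r$.
\end{proof}

We may assume that the input $X$ is connected and has bounded degree.

\medskip\noindent\textbf{Algorithm}
\begin{enumerate}
\item Read a labelled digraph from $X$ as in Observation~\ref{obs:form}. Let $\Omega$ be the set of components formed by its arcs labelled $1$. Check that the arcs labelled by $S$ define a transitive action of $\Gamma$ on $\Omega$. Reject if any of this fails.
\item Let $\Theta$ be the stabilizer of a point of $\Omega$. Compute a basis of $\Phi=\Hom(\Theta,\F)$, and a basis of the subspace $\Phi_0$ of those $\varphi$ with $\varphi_\gamma=0$ for all $\gamma$.
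\item Construct $(\tY/\Delta)^\triangle$ for $\Delta=\Theta\times Z$, and for $\Delta=\Delta_\varphi$ with one $\varphi$ from each coset of $\Phi_0$ in $\Phi$.
\item Accept if and only if one of these complexes is isomorphic to $X$.
\end{enumerate}

\noindent\emph{Correctness.} All the constructed complexes cover $K_r$, so an accepted input does too. Conversely, let $X\cong(\tY/\Delta)^\triangle$. Then Step~1 succeeds. After replacing $\Delta$ by a conjugate, we may assume that its projection to $\Gamma$ is the subgroup $\Theta$ chosen in Step~2. If $\Delta=\Theta\times Z$, then $X$ is accepted. Otherwise $\Delta=\Delta_\varphi$, and Step~3 uses some $\varphi'\in\varphi+\Phi_0$. We have $\varphi'_\gamma=\varphi_\gamma$ for all $\gamma$. By Proposition~\ref{prop:covers} and Observation~\ref{obs:bundle}, $\tY/\Delta_{\varphi'}\cong\tY/\Delta_\varphi$, and again $X$ is accepted.

\smallskip\noindent\emph{Running time.} The index $N=|\Omega|$ is at most $n$. The Reidemeister--Schreier method gives a presentation of $\Theta$ of size $O(N)$. The spaces $\Phi$ and $\Phi_0$ are then found by linear algebra, with one $\gamma$ per coset sufficing for $\Phi_0$. Each complex in Step~3 is the cover of a fixed complex with a known monodromy. It is constructed in polynomial time and compared with $X$ by Luks's algorithm.

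All conjugates of $C$ lie in the normal subgroup $M$. Hence $\Phi_0$ contains every $\varphi$ that vanishes on $\Theta\cap M$. By Proposition~\ref{prop:rank}, $\Phi_0$ has $2^{O(\log^r n)}$ cosets. This proves Part~1 of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:main} --- the reduction}\label{sec:hard}

\subsection{Variables and constraints}

Take an instance of \textsc{1-in-3-Sat} of size $m$. Replace each variable $v$ by three variables $v^1,v^2,v^3$, where $v^j$ has \emph{class} $j$, and require them to be equal. Replace each triple $(u,v,w)$ by the requirement that exactly one of $u^1,v^2,w^3$ is true. Every constraint is now a triple $\kappa=(x_1,x_2,x_3)$ with $x_j$ of class $j$. Its \emph{kind} is $1$ for ``exactly one'' and $2$ for ``all equal'', as in the definition of $\mu$.

Let $k=\lceil(3m)^{1/r}\rceil$. Give the variables distinct indices $p=(p_1,\ldots,p_r)\in\{0,\ldots,k-1\}^r$, and do the same for the constraints. Write $|p|=p_1+\cdots+p_r$. For a variable $x$ of class $j$ and index $p$, put
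\[
u_i(x)=\eps_j+t_i^{p_i}\eps_4\in V_i,
\qquad
y(x)=u_1(x)\otimes\cdots\otimes u_r(x)\in P .
\]
For a constraint $\kappa=(x_1,x_2,x_3)$ of index $p$, put
\[
u_i(\kappa)=\eps_0+\bigl(t_i^{p_i}+t_i^{k+|p|}\bigr)\eps_4,
\qquad
U_i(\kappa)=\bigl(u_i(\kappa),u_i(x_1),u_i(x_2),u_i(x_3)\bigr)\in V_i^4 .
\]
The matrix with columns $U_i(\kappa)$ and $\eps_4$ is unitriangular. These $r$ matrices form an element $g_\kappa\in\GG$, and
\begin{equation}\label{eq:frame}
g_\kappa\cdot c_j=y(x_j)\quad(j=1,2,3),
\qquad
g_\kappa\cdot d=U_1(\kappa)\otimes\cdots\otimes U_r(\kappa).
\end{equation}

Let $D=(r+1)k$. All the polynomials above have degree less than $D$. A bar will denote reduction modulo $t_1^D,\ldots,t_r^D$. It gives a homomorphism from $\Gamma$ onto the finite group $(\bar P\oplus\bar Q)\rtimes\bar\GG$. The spaces $\bar P$ and $\bar Q$ have dimension $\Theta(k^r)$, but $\bar\GG$ has only $2^{O(k)}$ elements, and $\bar Q$ contains at most $2^{20rD}$ pure tensors.

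The vectors $\bar y(x)$ are linearly independent, because their coefficients at $\eps_4\otimes\cdots\otimes\eps_4$ are distinct monomials. Denote by $d_\kappa\in\bar Q$ the reduction of $g_\kappa\cdot d$. These tensors are pairwise distinct.

\subsection{Selecting the constraints}

\begin{lemma}\label{lem:select}
In time $2^{O(k)}$ one can find a subspace $L\le\bar Q$ of codimension $O(k)$ whose nonzero pure tensors are exactly the tensors $d_\kappa$.
\end{lemma}

\begin{proof}
We first show that the span $L_0$ of the tensors $d_\kappa$ contains no other nonzero pure tensor. Suppose that the sum of the $d_\kappa$ over a nonempty set $I$ of indices is pure. A pure tensor remains pure when a linear map is applied to each factor. In each factor we take the $\eps_4$-coordinate of the first entry of the quadruple, and keep either its terms of degree less than $k$ (the low part) or the remaining terms (the high part).

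Keeping all the low parts, we see that $\sum_{p\in I}t_1^{p_1}\otimes\cdots\otimes t_r^{p_r}$ is pure. Over $\F$ this means that $I$ is a product $I_1\times\cdots\times I_r$. Now keep the high part in the first factor and the low parts elsewhere. The monomials obtained are again distinct, and so
\[
\{(|p|,p_2,\ldots,p_r):p\in I\}
\]
is a product as well. Hence the set of integers $I_1+p_2+\cdots+p_r$ is the same for all $(p_2,\ldots,p_r)\in I_2\times\cdots\times I_r$. Different translates of a finite nonempty set of integers are different, so $|I_2|=\cdots=|I_r|=1$. The same argument with the second factor gives $|I_1|=1$. Thus $|I|=1$.

List the images in $\bar Q/L_0$ of all the other nonzero pure tensors. They are nonzero. Given a list of nonzero vectors over $\F$, we can find a functional equal to $1$ on at least half of them in polynomial time. To do so, fix its coefficients one by one, each time satisfying at least half of the vectors whose last nonzero coordinate is the current one. Discard the satisfied vectors and repeat. The list is empty after at most $20rD+1$ rounds. Let $L$ be the preimage in $\bar Q$ of the common kernel of the chosen functionals.
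\end{proof}

Let $\Theta\le\Gamma$ be the preimage of the subgroup $\bar P\oplus L$ of $(\bar P\oplus\bar Q)\rtimes\bar\GG$. The coset space $\Omega=\Theta\backslash\Gamma$ can be identified with $(\bar Q/L)\times\bar\GG$. An element $g'\in\GG$ sends $(\xi,\bar g)$ to $(\xi,\bar g\bar g')$, and an element $(y,y')\in P\oplus Q$ sends it to $(\xi+\bar g\cdot\bar y',\bar g)$. So $\Omega$ has $2^{O(k)}$ points, and the action is computable in time $2^{O(k)}$.

Call $\omega\in\Omega$ \emph{active} if $C_\omega=C$. Let $\omega=\Theta\gamma$, and let $g$ be the image of $\gamma$ in $\GG$. Since $M$ is abelian, $\gamma c\gamma^{-1}=g\cdot c$ for all $c\in C$. As $P\le\Theta$, the elements $c_1,c_2,c_3$ always fix $\omega$. Therefore $\omega$ is active if and only if the nonzero pure tensor $\bar g\cdot\bar d$ lies in $L$, that is, equals $d_\kappa$ for some $\kappa$. We then say that $\omega$ \emph{carries} $\kappa$.

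Over $\F$, a nonzero pure tensor determines its factors. So if $\omega$ carries $\kappa=(x_1,x_2,x_3)$, then the matrices of $\bar g$ and of $\bar g_\kappa$ have the same first four columns. By~\eqref{eq:frame},
\begin{equation}\label{eq:active}
\bar g\cdot\bar c_j=\bar y(x_j)\qquad(j=1,2,3).
\end{equation}
Every constraint $\kappa$ is carried by at least one point, namely by $\Theta g_\kappa$.

\subsection{The instance}

We define a bundle $W$ over $\Omega$ by Observation~\ref{obs:bundle}, choosing the fibre over one point $\omega$ of each $C$-orbit.
\begin{itemize}
\item If $\omega$ is not active, the fibre is the $C_\omega$-set $T^0$.
\item If $\omega$ carries $\kappa$, the fibre is $T^\psi$ for any $\psi\in\Hom(C,\F)$ such that $\mu(\psi)$ is the kind of $\kappa$.
\end{itemize}
The output of the reduction is $X=Y(\Omega,W)^\triangle$. It is connected and has bounded degree, and it is constructed in time $2^{O(k)}=2^{O(m^{1/r})}$.

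\begin{proposition}\label{prop:equiv}
The complex $X$ covers $K_r$ if and only if the constraints are satisfiable.
\end{proposition}

\begin{proof}
Let $\alpha$ be a satisfying assignment with values in $\F$. Since the vectors $\bar y(x)$ are independent, there is a linear functional on $\bar P$ which sends each $\bar y(x)$ to $\alpha(x)$. Composing it with the homomorphisms $\Theta\to\bar P\oplus L\to\bar P$, we obtain $\varphi\in\Hom(\Theta,\F)$.

We compare $W$ with the bundle $W_\varphi$ of Proposition~\ref{prop:covers}. Over an inactive point, the fibres are isomorphic by Lemma~\ref{lem:fibre}. If $\Theta\gamma$ carries $\kappa=(x_1,x_2,x_3)$, then $\varphi_\gamma(c_j)=\alpha(x_j)$ by~\eqref{eq:active}. So $\mu(\varphi_\gamma)$ is the kind of $\kappa$, and the fibres are isomorphic by Lemma~\ref{lem:fibre} again. Hence $X\cong(\tY/\Delta_\varphi)^\triangle$, and $X$ covers $K_r$.

Conversely, suppose that $X$ covers $K_r$. By Observation~\ref{obs:form}, the labelled digraph of $Y(\Omega,W)$ is isomorphic to that of some $\tY/\Delta$. The fibres of $W$ have $|T|$ vertices, so $\Delta=\Delta_\varphi$ for a homomorphism $\varphi$ defined on a subgroup $\Theta'\le\Gamma$. By Proposition~\ref{prop:covers} and Observation~\ref{obs:bundle}, the isomorphism induces an isomorphism of $\Gamma$-sets $\Omega\to\Theta'\backslash\Gamma$. After replacing $\Delta$ by a conjugate, we may assume that $\Theta'=\Theta$ and that this map is the identity. Then $W$ and $W_\varphi$ are isomorphic over $\Omega$.

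Define $\alpha(x)=\varphi(y(x))$, which makes sense because $P\le\Theta$. Consider a constraint $\kappa=(x_1,x_2,x_3)$ and the point $\Theta g_\kappa$ carrying it. By Lemma~\ref{lem:fibre}, $\mu(\varphi_{g_\kappa})$ is the kind of $\kappa$. By~\eqref{eq:frame}, $\varphi_{g_\kappa}(c_j)=\alpha(x_j)$ for $j=1,2,3$. So $\alpha$ satisfies $\kappa$.
\end{proof}

This proves Part~2 of Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorems~\ref{thm:nodich} and~\ref{thm:undec}}

\begin{proof}[Proof of Theorem~\ref{thm:nodich}]
Suppose that every \Cover{K_r} is polynomial or NP-complete. If one of them is NP-complete, then by Part~1 of Theorem~\ref{thm:main} every problem in NP has a quasi-polynomial algorithm. If all of them are polynomial, then by Part~2 the problem \textsc{1-in-3-Sat} is solvable in time $2^{O(m^{1/r})}$ for every $r$. In both cases $\mathrm{NP}\subseteq\mathrm{SUBEXP}$.

Now assume ETH. The reduction of Part~2 produces instances with $\log^r n=O(m)$. An algorithm for \Cover{K_r} running in time $2^{o(\log^r n)}$ would therefore solve \textsc{1-in-3-Sat} in time $2^{o(m)}$. So no \Cover{K_r} is polynomial, and by Part~1 none is NP-complete. The time bound $2^{O(\log^r n)}$ is preserved by polynomial reductions, and hence \Cover{K_s} does not reduce to \Cover{K_r} for $s>r$.
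\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a finite presentation of a group $\Pi$, add the relator $ss^{-1}$ for each generator $s$, and subdivide the presentation complex twice. This gives a connected flag complex $B$ with fundamental group $\Pi$ in which every edge lies in a triangle. Fix a vertex $b$ of $B$. Let $K$ be a $6$-cycle with a copy of $B$ attached by the vertex $b$ to each of three alternate vertices $a_0,a_1,a_2$. We show that \Cover{K} is polynomial if $\Pi$ has no proper subgroup of finite index, and NP-complete otherwise. The theorem then follows from~\cite{BW}.

\smallskip\noindent\emph{Case 1. There is no such subgroup.} Every connected finite cover of $B$ is $B$ itself. So a connected cover of $K$ is a cycle of length divisible by six, with a copy of $B$ attached to every second vertex. There is at most one such complex of each size, and we compare it with the input by Luks's algorithm.

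\smallskip\noindent\emph{Case 2. There is such a subgroup.} Fix a connected cover $B'$ of $B$ with $h\ge2$ sheets. We reduce from $3$-colourability of a graph $F$ without isolated vertices.

Take a cycle $Z_v$ of length $6(h-1)\deg v$ for each vertex $v$ of $F$, and a cycle $Z_e$ of length $6$ for each edge $e$. On each cycle, call every second vertex a \emph{post}. On each $Z_v$, call every third post a \emph{main} post. For each edge $e$ and each of its ends $v$, take a copy of $B'$. Identify its $h$ vertices lying over $b$ with one unused post of $Z_e$ and with $h-1$ unused main posts of $Z_v$. Attach a copy of $B$ to each remaining post.

A covering projection to $K$ preserves the property of an edge to lie in a triangle. So it winds each of our cycles around the $6$-cycle, sends posts to $\{a_0,a_1,a_2\}$, and maps each copy of $B'$ into one copy of $B$. All main posts of $Z_v$ have the same image, which we take as the colour of $v$. For $e=uv$, the colours of $u$ and $v$ are the images of two distinct posts of $Z_e$, so they differ. Conversely, a proper colouring prescribes the images of the main posts and of two posts on each $Z_e$. This extends first to the cycles and then to the copies of $B$ and $B'$.
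\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
All the targets $K$ constructed above are connected flag complexes. Let $H$ be the graph of such a target. A covering projection of graphs $G\to H$ maps the triangles at each vertex injectively to the triangles at its image, and all vertices of $H$ have the same number of preimages. Hence $\tau(G)\le\tau(H)$, with equality exactly when all triangles of $H$ lift to triangles. This in turn means that the map is a covering projection from the clique complex of $G$ to $K$.

Conversely, every cover of $K$ is a flag complex whose graph $G$ satisfies $\tau(G)=\tau(H)$. Both conditions can be checked in polynomial time. So the two problems are equivalent by polynomial reductions which preserve the number of vertices.
\end{proof}

\section{Concluding remarks}

Together with~\cite{KKK}, our results locate the limit of the classification of covering problems. In dimension one, every connected target is polynomial or NP-complete. In dimension two, under ETH, there are infinitely many complexities in between, and the polynomial targets cannot be recognized by any algorithm.

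Two limitations should be stated. First, our results concern complexes, and graphs with a prescribed number of triangles. They do not decide the conjectures of~\cite{BFJKS} on unrestricted covers of graphs with semi-edges. Second, the hypothesis of Theorem~\ref{thm:nodich} is stronger than $\mathrm{P}\ne\mathrm{NP}$. To weaken it by our method, one would need finitely presented groups for which the dimension in Proposition~\ref{prop:rank} follows a prescribed function growing almost as fast as a power of $N$.

\begin{problem}
Does $\mathrm{P}\ne\mathrm{NP}$ alone imply that \Cover{K} is NP-intermediate for some complex $K$?
\end{problem}

Both of our constructions rely on fundamental groups that are far from free. This suggests where a dichotomy might still hold.

\begin{problem}
Is \Cover{K} polynomial or NP-complete for every connected complex $K$ whose fundamental group has a free subgroup of finite index?
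\end{problem}

\end{document}
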